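\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\hs}{\mathcal H^{n-1}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\A}{\mathscr A}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\gh}{g_{\rm hom}}
\newcommand{\Eh}{E_{\rm hom}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\law}{\mathfrak m}
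\newcommand{\qc}{\mathcal Q}
\newcommand{\cc}{\subset\subset}

\title[Free-discontinuity problems under optimal moment conditions]{Stochastic Homogenisation of Free-Discontinuity Problems under Optimal Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an almost sure homogenisation theorem for free-discontinuity functionals whose stationary integrands are controlled by unbounded random weights. The volume weight may also degenerate. For the model energy $\int\lambda|\nabla u|^p\,dx+\int_{S_u}b\,d\hs$ the theorem requires that $b$ be bounded away from zero and that $\lambda$ and $b^q\lambda^{1-q}$ have finite expectation, where $q=p/(p-1)$. These conditions are also necessary: the law of $(\lambda,b)$ satisfies them if and only if every stationary ergodic medium with that law has a nondegenerate $\Gamma$-limit. For $\lambda=1$ the threshold is therefore the $q$-th moment of $b$, not the first. Every law for which this moment is infinite is the law of a medium that has no $\Gamma$-limit.
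\end{abstract}

\maketitle

{\small\noindent\textbf{Keywords:} stochastic homogenisation, free-discontinuity problems, $\Gamma$-convergence, degenerate growth, moment conditions.}

\section{Introduction}

The subject of this paper is the almost sure behaviour, as $\e\to0$, of the random \emph{free-discontinuity functionals}
\begin{equation}\label{intro:E}
E_\e(\om)(u,A)=\int_Af\Big(\om,\frac x\e,\nabla u\Big)dx+\int_{S_u\cap A}g\Big(\om,\frac x\e,[u],\nu_u\Big)d\hs
\end{equation}
when the stationary integrands $f$ and $g$ obey no uniform bounds. Here $u$ maps an open set $A\subset\R^n$ to $\R^m$, $S_u$ is its jump set, $[u]$ its jump, and $\nu_u$ the normal to $S_u$. In fracture mechanics $f$ describes the stiffness of a material and $g$ its toughness.

Cagnetti, Dal Maso, Scardia, and Zeppieri \cite{CDSZ} showed that $E_\e(\om)$ homogenises to a functional of the same type, with separate cell formulas for the two integrands, provided
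\begin{equation}\label{intro:unif}
c|\xi|^p\le f(\om,x,\xi)\le C(1+|\xi|^p),\qquad c\le g(\om,x,\zeta,\nu)\le C(1+|\zeta|),
\end{equation}
with $p>1$. We replace three of the four bounds in \eqref{intro:unif} by random weights and find exactly how integrable the weights have to be. For the model case $f=\lambda(\om,x)|\xi|^p$, $g=b(\om,x)$ the answer is
\begin{equation}\label{intro:cond}
\inf b>0,\qquad\Ex[\lambda]<+\infty,\qquad\Ex\big[b^{q}\lambda^{1-q}\big]<+\infty,\qquad\text{where }q:=\frac p{p-1}.
\end{equation}
Under \eqref{intro:cond} homogenisation takes place and the two terms do not interact. If a probability law for $(\lambda,b)$ violates \eqref{intro:cond}, then some stationary ergodic medium with this law has a degenerate $\Gamma$-limit, or none at all.

\subsection{Earlier work}
Periodic free-discontinuity functionals were homogenised in \cite{BDV}, and the decoupling of the two terms for general sequences was studied in \cite{GP,CDSZ0}. The stochastic theorem of \cite{CDSZ} has since been carried over to linear growth \cite{CDSZ2}, to cohesive surface terms \cite{DMT,DMD}, to bounded deformations \cite{DMD2}, to randomly perforated domains \cite{PSZ}, and to finite partitions \cite{BR}. In all these works the upper bounds on the integrands are uniform in $(\om,x)$. Degenerate growth is mentioned in \cite{BR} as a direction for future work.

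For volume functionals alone the theory of Dal Maso and Modica \cite{DMM} has been extended to degenerate weights in \cite{NSS,DOZ,RR,RZ}; see \cite{APS} for Orlicz growth. The result closest to ours is that of M.~Ruf and T.~Ruf \cite{RR}. They treat integrands comparable to $|\xi a(\om,x)|^p$, with $a$ a diagonal matrix, under the optimal condition that $\|a\|^p$ and $\|a^{-1}\|^q$ be integrable. To our knowledge no corresponding theorem was available for \eqref{intro:E}.

\subsection{Stationary integrands with random weights}
We assume that
\[
|\xi a(\om,x)|^p\le f(\om,x,\xi)\le c_1|\xi a(\om,x)|^p+\Lambda(\om,x),\qquad c_3\le g(\om,x,\zeta,\nu)\le b(\om,x)(1+|\zeta|),
\]
where $a$ is an arbitrary invertible matrix, and that $\|a\|^p$, $\Lambda$, and $(b\|a^{-1}\|)^q$ are integrable. The other conditions on $g$ are those of \cite{CDSZ}. No modulus of continuity is required of $f$, and ergodicity is not assumed.

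The condition on $b$ couples the two terms, and it cannot be guessed from either of them alone. The surface cell formula already converges when $b$ is integrable. However, a crack can cross a very tough obstacle by deforming it elastically instead of breaking it. The $q$-th moment is what makes this manoeuvre useless.

\subsection{The main results: method of proof and relation to earlier work}
Theorem \ref{t:formulas} gives the cell formulas, Theorem \ref{t:gamma} the $\Gamma$-convergence, and Theorem \ref{t:optimal} the optimality. The deterministic theory of \cite{CDSZ0} is not available under our assumptions. We therefore argue directly, by the blow-up method \cite{FM} and by density, as in \cite{BR}. The truncation argument comes from \cite{CDSZ0}, and its combination with the weak $L^1$ convergence of the weights comes from \cite{RR}. Three points need new arguments.

For the \emph{volume term} one has to show that cracks of vanishing size cannot lower the energy. Under \eqref{intro:unif} this is done by Lipschitz truncation \cite{L,GP}, but with weights that are only integrable the energy of the truncated function is out of control. We work on three scales instead. A square function estimate, in the spirit of Dorronsoro \cite{D}, selects a bounded multiple of $\e$ at which a given function is almost affine in most cubes. Inside these cubes the medium is fixed, and the cracks can be removed. Above this scale the energy has standard growth. At the smallest and at the largest scale we use an approximation lemma of Kristensen \cite{K}.

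For the \emph{surface term} we use the $(n-1)$-dimensional subadditive process of \cite{ACR,CDSZ}. The weight $b$ is not controlled on any given hyperplane, so every estimate is averaged over the centre of the cell. This also removes the need for a separate treatment of cubes with moving centres.

For the \emph{optimality} we insert rare brittle layers in a laminate and reinforce them with thin and very tough bars. A divergence-free field shows that the bars restore the toughness of the laminate. Along a sparse sequence of scales, however, it is cheaper to stretch the bars, and the toughness drops. Rare favourable channels are a familiar device in stationary first-passage percolation \cite{HM}. Elastic bridging of cracks was found in \cite{BLZ} for periodic composites whose contrast depends on $\e$; here the medium does not depend on $\e$.

\subsection{Plan of the paper}
Section \ref{s:not} lists the notation, and Section \ref{s:set} contains the assumptions and the statements. Section \ref{s:prel} collects the truncation and gluing estimates. Sections \ref{s:vol} and \ref{s:surf} deal with the two cell formulas, and Section \ref{s:cracks} with the removal of small cracks. The $\Gamma$-convergence is proved in Section \ref{s:gamma} and the optimality in Section \ref{s:opt}. Measurability is discussed in the Appendix.

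\section{Notation}\label{s:not}

\begin{itemize}
\item[(a)] The integers $n\ge2$, $m\ge1$ and the exponent $p\in(1,+\infty)$ are fixed, $q:=p/(p-1)$, and $\R^m_0:=\R^m\setminus\{0\}$. We write $|\cdot|$ for Euclidean norms and for the Lebesgue measure $\Ln$, $\|\cdot\|$ for the operator norm, and $\alpha_k$ for the volume of the unit ball of $\R^k$.
\item[(b)] $\A$ is the family of bounded open subsets of $\R^n$. The space $L^0=L^0(\R^n,\R^m)$ carries the topology of local convergence in measure.
\item[(c)] For $SBV$ and $GSBV$ we refer to \cite{AFP}. We usually omit the target space $\R^m$, and $D^su$ is the singular part of $Du$. For $r\ge1$, $(G)SBV^r(A)$ consists of the $u\in(G)SBV(A)$ with $\nabla u\in L^r(A)$ and $\hs(S_u)<+\infty$. The subspace of $SBV^1(A)$ on which $\nabla u=0$ is $SBV_{\rm pc}(A)$.
\item[(d)] \emph{Ambrosio's theorem} refers to the following statement \cite[Theorems 4.7, 4.8, and 4.36]{AFP}. Let $u_k\in GSBV^1(A)$ be bounded in measure, with equi-integrable gradients and $\sup_k\hs(S_{u_k})<+\infty$. Then a subsequence converges in measure to some $u\in GSBV^1(A)$, and $\nabla u_k\rightharpoonup\nabla u$ in $L^1$. If the $u_k$ are uniformly bounded, then $u\in SBV^1(A)$.
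\item[(e)] $Q:=(-\frac12,\frac12)^n$, $Q_t(y):=y+tQ$, and $Q^R_t(y):=y+tRQ$ for $R\in O(n)$. Open balls are denoted by $B_t(y)$.
\item[(f)] $\ell_\xi(x):=\xi x$ and $\Pi^\nu_y:=\{x:(x-y)\cdot\nu=0\}$. The function $u_{y,\zeta,\nu}$ equals $\zeta$ where $(x-y)\cdot\nu\ge0$ and $0$ elsewhere.
\item[(g)] For a continuous $h\colon\R^{m\times n}\to[0,+\infty)$ and $L>0$ we set
\[
h_L(\xi):=\inf_{\xi'}\big(h(\xi')+L|\xi-\xi'|\big),\qquad\qc h(\xi):=\inf_{\phi\in C_c^\infty(Q)}\int_Qh(\xi+\nabla\phi)\,dx.
\]
Thus $\qc h$ is the quasiconvex envelope of $h$. The functions $h_L$ and $\qc h_L:=\qc(h_L)$ are $L$-Lipschitz and lie between $0$ and $h$.
\end{itemize}

\section{The setting and the main results}\label{s:set}

\subsection{The setting}
Let $(\Om,\mathcal T,P)$ be a complete probability space and $(\tau_z)_{z\in\Z^n}$ a group of $P$-preserving transformations, with invariant $\sigma$-algebra $\mathcal I$. A function $\phi$ of $(\om,x)\in\Om\times\R^n$, and possibly of further variables, is \emph{stationary} if $\phi(\om,x+z)=\phi(\tau_z\om,x)$ for all $\om$, $x$, and $z\in\Z^n$. A nonnegative stationary function, measurable for the completion of $P\otimes\Ln$, is an \emph{integrable field} if $\Ex\int_Q\phi\,dx<+\infty$. In this case we put
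\[
\av\phi:=\Ex\Big[\int_Q\phi(\cdot,x)\,dx\,\Big|\,\mathcal I\Big],\qquad\phi_\e(x):=\phi(\om,x/\e).
\]
We fix constants $c_1,c_2\ge1$ and $c_3>0$, and a continuous nondecreasing function $\sigma\colon[0,+\infty)\to[0,+\infty)$ with $\sigma(0)=0$.

\begin{defn}[Admissible integrands]\label{d:adm}
Let $f\colon\Om\times\R^n\times\R^{m\times n}\to[0,+\infty)$ and $g\colon\Om\times\R^n\times\R^m_0\times\Sph\to[0,+\infty)$. The pair $(f,g)$ is \emph{admissible} if there are weights $a(\om,x)\in GL(n)$ and $\Lambda(\om,x),b(\om,x)\in[0,+\infty)$ such that all five functions are stationary and $\mathcal T\otimes$Borel measurable, and the following conditions hold at every $(\om,x)$:
\begin{itemize}
\item[$(f1)$] $\xi\mapsto f(\xi)$ is continuous;
\item[$(f2)$] $|\xi a|^p\le f(\xi)\le c_1|\xi a|^p+\Lambda$;
\item[$(g1)$] $|g(\zeta_1,\nu)-g(\zeta_2,\nu)|\le\sigma(|\zeta_1-\zeta_2|)\big(g(\zeta_1,\nu)+g(\zeta_2,\nu)\big)$;
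\item[$(g2)$] $g(\zeta_1,\nu)\le c_2\,g(\zeta_2,\nu)$ if $|\zeta_1|\le|\zeta_2|$, and $g(\zeta_1,\nu)\le g(\zeta_2,\nu)$ if $c_2|\zeta_1|\le|\zeta_2|$;
\item[$(g3)$] $c_3\le g(\zeta,\nu)\le b\,(1+|\zeta|)$;
\item[$(g4)$] $g(\zeta,\nu)=g(-\zeta,-\nu)$.
\end{itemize}
In addition we require the moment condition
\begin{equation}\label{M}
\|a\|^p,\quad\Lambda,\quad\text{and}\quad\big(b\,\|a^{-1}\|\big)^q\quad\text{are integrable fields.}
\end{equation}
\end{defn}

We set $g:=0$ for $\zeta=0$, which is compatible with $(g2)$. After enlarging $\Lambda$ we may assume that $\Lambda\ge c_1\|a\|^p$, so that $f\le\Lambda(1+|\xi|^p)$. Since $c_3\le b\le\|a\|\,b\|a^{-1}\|$, the fields $\|a^{-1}\|^q$ and $b$ are integrable. For a measurable set $S$ and a matrix field $\Phi$, H\"older's inequality gives
\begin{equation}\label{holder}
\int_S|\Phi|\le\Big(\int_Sf(x,\Phi)\Big)^{\frac1p}\Big(\int_S\|a^{-1}\|^q\Big)^{\frac1q},\qquad\int_Sb|\Phi|\le\Big(\int_Sf(x,\Phi)\Big)^{\frac1p}\Big(\int_S(b\|a^{-1}\|)^q\Big)^{\frac1q}.
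\end{equation}
Here and below we drop $\om$ when it is fixed.

For $u\in GSBV^1(A)$ let $F_\e(u,A)$ and $G_\e(u,A)$ be the volume and the surface integral in \eqref{intro:E}, and let $F:=F_1$, $G:=G_1$. We put $E_\e:=F_\e+G_\e$ if $u|_A\in GSBV^1(A)$, and $E_\e:=+\infty$ otherwise in $L^0$. The cell problems are
\begin{align*}
m_F(\ell_\xi,A)&:=\inf\{F(u,A):u\in\ell_\xi+W^{1,1}_0(A)\},\\
m_G(u_{y,\zeta,\nu},A)&:=\inf\{G(u,A):u\in SBV_{\rm pc}(A),\ u=u_{y,\zeta,\nu}\text{ near }\partial A\}.
\end{align*}

We use the subadditive ergodic theorem in the following form; see \cite[Theorems 2.4 and 2.7, and the remark on p.~59]{AK}.

\begin{thm}[Akcoglu--Krengel]\label{t:AK}
Let $\Z^k$ act on a probability space by measure-preserving maps. For every half-open box $I\subset\R^k$ with integer vertices let $\mu(I)\ge0$ be an integrable random variable. Assume that $\mu$ is covariant under integer translations and subadditive with respect to finite partitions into such boxes. Then $(2j)^{-k}\mu([-j,j)^k)$ converges almost surely as $j\to+\infty$.
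\end{thm}

The next consequence of the additive ergodic theorem is taken from \cite{RR}.

\begin{lem}\label{l:erg}
Let $\phi$ be an integrable field. Almost surely $\av{(\phi-s)_+}\to0$ as $s\to+\infty$ in $\N$, and $\psi_\e\rightharpoonup\av\psi$ weakly in $L^1(A)$ for every $A\in\A$ and every $\psi\in\{\phi\}\cup\{(\phi-s)_+:s\in\N\}$.
\end{lem}

\begin{proof}
The first assertion follows from conditional dominated convergence. The multiparameter ergodic theorem \cite[Chapter 6]{Kr} gives $\int_I\psi_\e\to\av\psi|I|$ for all rational boxes $I$. Applied to $(\phi-s)_+$, this also gives local equi-integrability, and the weak convergence follows.
\end{proof}

We call such an $\om$ \emph{regular} for $\phi$. For regular $\om$ we have $\int_A\phi_\e v_\e\to\av\phi\int_Av$ whenever the $v_\e$ are uniformly bounded and tend to $v$ in measure. Moreover, for every $s>0$,
\begin{equation}\label{unif}
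\fint_{B_s(x)}\phi_\e\,dy\to\av\phi\quad\text{locally uniformly in }x.
\end{equation}

\subsection{The main results}
The pair $(f,g)$ is admissible in the first three statements.

\begin{thm}[Homogenisation formulas]\label{t:formulas}
There are functions $\fh(\om,\xi)$ and $\gh(\om,\zeta,\nu)$, $\mathcal I$-measurable in $\om$, and a set $\Om'$ with $P(\Om')=1$ with the following properties.
\begin{itemize}
\item[(i)] For $\om\in\Om'$ the function $\fh(\om,\cdot)$ is continuous and quasiconvex, and for all $y$ and $\xi$
\[
\fh(\om,\xi)=\lim_{t\to+\infty}\frac{m_{F(\om)}(\ell_\xi,Q_t(y))}{t^n},\qquad\av{\|a^{-1}\|^q}^{1-p}|\xi|^p\le\fh(\om,\xi)\le\av\Lambda(1+|\xi|^p).
\]
\item[(ii)] For $\om\in\Om'$ the function $\gh(\om,\cdot,\cdot)$ is continuous and satisfies $(g1)$--$(g4)$ with $\av b$ in place of $b$. For every $\zeta\in\R^m_0$ and $R\in O(n)$, with $\nu:=Re_n$,
\[
\gh(\om,\zeta,\nu)=\lim_{t\to+\infty}\frac{m_{G(\om)}(u_{y,\zeta,\nu},Q^R_t(y))}{t^{n-1}}\quad\text{for }P\otimes\Ln\text{-a.e.\ }(\om,y).
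\]
\end{itemize}
Both limits also hold in $L^1(\Om\times Q)$. If $(\tau_z)$ is ergodic, $\fh$ and $\gh$ are deterministic.
\end{thm}

Let
\[
\Eh(\om)(u,A):=\int_A\fh(\om,\nabla u)\,dx+\int_{S_u\cap A}\gh(\om,[u],\nu_u)\,d\hs
\]
if $u|_A\in GSBV^p(A)$, and $\Eh(\om)(u,A):=+\infty$ otherwise in $L^0$.

\begin{thm}[$\Gamma$-convergence]\label{t:gamma}
The set $\Om'$ can be chosen so that, for every $\om\in\Om'$ and every $A\in\A$ with Lipschitz boundary, $E_\e(\om)(\cdot,A)$ $\Gamma$-converges to $\Eh(\om)(\cdot,A)$ in $L^0$. The same holds for the restrictions to $L^r_{\rm loc}(\R^n,\R^m)$, $1\le r<+\infty$, in the topology of that space. The liminf inequality holds for every $A\in\A$. If $a$, $\Lambda$, and $b$ are bounded, so does the limsup inequality.
\end{thm}

With constant weights this is the $\Gamma$-convergence theorem of \cite{CDSZ}, without its uniform continuity assumption on $f$.

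\begin{cor}[Convergence of minima]\label{c:min}
Let $\om\in\Om'$, let $A\in\A$ have Lipschitz boundary, let $1\le r<+\infty$, and let $h\in L^r(A,\R^m)$. The infima of $E_\e(\om)(u,A)+\int_A|u-h|^r$ converge to the minimum of $\Eh(\om)(u,A)+\int_A|u-h|^r$. Along subsequences, almost minimisers converge in $L^r(A,\R^m)$ to minimisers.
\end{cor}

\begin{proof}
Almost minimisers $u_\e$ are precompact in measure, by \eqref{holder}, Lemma \ref{l:erg}, and Ambrosio's theorem. Theorem \ref{t:gamma} and Fatou's lemma show that the infima converge, that every limit $u$ is a minimiser, and that $\|u_\e-h\|_{L^r}\to\|u-h\|_{L^r}$. The last property turns convergence in measure into convergence in $L^r$.
\end{proof}

Now let $\law$ be a Borel probability measure on $(0,+\infty)^2$. A \emph{medium with law $\law$} is a map $(\lambda,b)\colon\Om\times\R^n\to\operatorname{supp}\law$ that is $\mathcal T\otimes$Borel measurable, is stationary for an ergodic group, and has distribution $\law$ on $\Om\times Q$. To such a medium we associate
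\[
M_\e(u):=\int_Q\lambda_\e|\nabla u|^p\,dx+\int_{S_u\cap Q}b_\e\,d\hs\quad\text{for }u\in GSBV^1(Q),
\]
extended by $+\infty$. Let $b_0$ be the infimum of $b$ on $\operatorname{supp}\law$, and let $u_0:=u_{0,\zeta_0,e_n}$ with $|\zeta_0|=1$.

\begin{thm}[Optimality]\label{t:optimal}
The following are equivalent.
\begin{itemize}
\item[(i)] $b_0>0$, $\int\lambda\,d\law<+\infty$, and $\int b^q\lambda^{1-q}\,d\law<+\infty$.
\item[(ii)] For every medium with law $\law$, almost surely $M_\e$ $\Gamma$-converges in $L^0$ to a functional that is finite on affine functions and positive at $u_0$.
\end{itemize}
Moreover, suppose that
\begin{equation}\label{bad}
b_0>0,\qquad\int(\lambda+\lambda^{1-q})\,d\law<+\infty,\qquad\int b^q\lambda^{1-q}\,d\law=+\infty.
\end{equation}
Then there is a medium with law $\law$ for which, almost surely, $M_\e$ has no $\Gamma$-limit.
\end{thm}

\begin{rem}
The surface formula in Theorem \ref{t:formulas} is stated for almost every centre because \eqref{M} says nothing about $b$ on a given hyperplane. For unbounded weights we make no claim about the limsup inequality on irregular sets. Theorem \ref{t:optimal} concerns the class of all stationary ergodic media. The medium that we construct has infinite range of dependence, and weaker moment conditions may suffice under mixing assumptions.
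\end{rem}

\section{Truncation and gluing}\label{s:prel}

In this section $\om$ is fixed. Unless stated otherwise, $C$ depends only on $n,m,p,c_1,c_2$. The first two lemmas also apply to $F_\e$ and $G_\e$, with $\Lambda_\e$ in place of $\Lambda$. Fix a $1$-Lipschitz radial map $\psi\in C^1_c(\R^m,\R^m)$ that is the identity on $\{|\zeta|\le1\}$ and vanishes on $\{|\zeta|\ge4\}$, and put $\psi^k(\zeta):=k\psi(\zeta/k)$. The first lemma is the weighted form of \cite[Lemma 4.1]{CDSZ0}.

\begin{lem}\label{l:trunc}
Let $k>0$, $N\in\N$, $k_j:=(4+c_2)^{j-1}k$, and $\psi_j:=\psi^{k_j}$. For every $u\in GSBV^1(A)$,
\begin{align*}
\frac1N\sum_{j=1}^NF(\psi_j(u),A)&\le\Big(1+\frac CN\Big)F(u,A)+\int_{A\cap\{|u|>k\}}\Lambda\,dx,\\
\frac1N\sum_{j=1}^NG(\psi_j(u),A)&\le\Big(1+\frac CN\Big)G(u,A).
\end{align*}
\end{lem}

\begin{proof}
The volume density is unchanged on $\{|u|\le k_j\}$ and is at most $\Lambda$ on $\{|u|\ge k_{j+1}\}$. On the remaining set it is at most $c_1f(x,\nabla u)+\Lambda$, because $|\nabla\psi_j(u)\nabla u\,a|\le|\nabla u\,a|$. These remaining sets are disjoint for different $j$.

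Let $x\in S_u$, and suppose that neither $|u^+|$ nor $|u^-|$ lies in $(k_j,k_{j+1})$. Then the jump is unchanged, or it disappears, or $c_2|[\psi_j(u)]|\le c_2k_j\le|[u]|$. By $(g2)$ the surface density does not increase. For each $x$ there are at most two other indices $j$, and for those the density grows by a factor at most $c_2$.
\end{proof}

\begin{lem}\label{l:glue}
Let $U',U,V\in\A$ with $U'\cc U$, let $d:=\operatorname{dist}(U',\partial U)$, and let $N\in\N$. There are $\varphi_1,\dots,\varphi_N\in C^\infty_c(U,[0,1])$, equal to $1$ on $U'$ and with $|\nabla\varphi_j|\le CN/d$, with the following property. If $u\in SBV^1(U)$ and $v\in SBV^1(V)$ are bounded and $w_j:=\varphi_ju+(1-\varphi_j)v$, then
\begin{align*}
\frac1N\sum_jF(w_j,U'\cup V)&\le\Big(1+\frac CN\Big)\big(F(u,U)+F(v,V)\big)+C\int_{U\cap V}\Lambda\Big(\frac1N+\frac{N^p}{d^p}|u-v|^p\Big)dx,\\
\frac1N\sum_jG(w_j,U'\cup V)&\le\Big(1+\frac CN\Big)\big(G(u,U)+G(v,V)\big).
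\end{align*}
\end{lem}

\begin{proof}
Choose the $\varphi_j$ so that the layers $\{0<\varphi_j<1\}$ are disjoint. Outside its layer, $w_j$ has the energy densities of $u$ or of $v$. In the layer, $(f2)$ gives
\[
f(x,\nabla w_j)\le C\big(f(x,\nabla u)+f(x,\nabla v)+\Lambda(1+|\nabla\varphi_j|^p|u-v|^p)\big).
\]
Moreover $|[w_j]|\le\max\{|[u]|,|[v]|\}$, and the normals agree up to sign $\hs$-a.e.\ on $S_u\cap S_v$. By $(g2)$ and $(g4)$ the surface density of $w_j$ is at most $c_2$ times the sum of those of $u$ and $v$.
\end{proof}

\begin{lem}\label{l:bdry}
Let $D_k=Q_{t_k}(y_k)$ satisfy $\lim_{s\to+\infty}\limsup_k\fint_{D_k}(\Lambda-s)_+=0$. Let $\ell_k$ be affine functions with gradient $\xi$, and let $v_k\in SBV^1(D_k)$ satisfy $t_k^{-1}\fint_{D_k}|v_k-\ell_k|\to0$. For every $\eta>0$ there are a constant $C'$ and functions $\phi_k\in SBV^1(\R^n)$, compactly supported in $D_k$, such that $|\phi_k|\le C't_k$, $\hs(S_{\phi_k}\setminus S_{v_k})=0$, and
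\[
\limsup_k\fint_{D_k}f(x,\xi+\nabla\phi_k)\le(1+\eta)\limsup_k\fint_{D_k}f(x,\nabla v_k)+\eta.
\]
\end{lem}

\begin{proof}
We may assume that $\ell_k(y_k)=0$. By hypothesis, the integral of $\Lambda$ over a subset of $D_k$ of small relative measure is small compared with $|D_k|$, uniformly for large $k$.

Apply Lemma \ref{l:trunc} at the level $(1+\sqrt n|\xi|)t_k$, which $|v_k|$ exceeds on a set of vanishing relative measure. This gives $\tilde v_k$ with
\[
|\tilde v_k-\ell_k|\le\min\{|v_k-\ell_k|,C't_k\},\qquad F(\tilde v_k,D_k)\le(1+C/N)F(v_k,D_k)+o(|D_k|).
\]
In particular $t_k^{-p}\fint_{D_k}\Lambda|\tilde v_k-\ell_k|^p\to0$. Now glue $\tilde v_k$ to $\ell_k$ by Lemma \ref{l:glue}, with $U'=Q_{(1-2\delta)t_k}(y_k)$, $U=Q_{(1-\delta)t_k}(y_k)$, and $V=D_k\setminus\overline{Q_{(1-3\delta)t_k}(y_k)}$. Call the result $\ell_k+\phi_k$. Since $F(\ell_k,V)\le(1+|\xi|^p)\int_V\Lambda$, it is enough to take $N$ large and $\delta$ small.
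\end{proof}

\section{The cell formula for the volume integrand}\label{s:vol}

This section follows \cite{DMM,RR}. Put $Z_t(\om,y,\xi):=t^{-n}m_{F(\om)}(\ell_\xi,Q_t(y))$. This function is stationary, and it is measurable by Proposition \ref{p:meas}.

\begin{prop}\label{p:vol}
There is an invariant set $\Om_1$ of full measure on which Theorem \ref{t:formulas}(i) holds and $\fh(\tau_z\om,\cdot)=\fh(\om,\cdot)$ for all $z$. Moreover, let $\om\in\Om_1$, $\xi\in\Q^{m\times n}$, $U\in\A$, and $\eta>0$. Then there are $u_\e\in\ell_\xi+W^{1,1}_0(U)$ such that
\begin{equation}\label{voltile}
u_\e\to\ell_\xi\text{ in }L^1(U),\qquad\limsup_{\e\to0}F_\e(u_\e,U)\le(\fh(\xi)+\eta)|U|.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: existence of the limit.} The process $I\mapsto m_F(\ell_\xi,\operatorname{int}I)$ is subadditive and is bounded by $(1+|\xi|^p)\int_I\Lambda$. By Theorem \ref{t:AK}, almost surely $Z_{2k}(\om,0,\xi')$ has a limit $z(\xi')$ for every rational $\xi'$. Fix such an $\om$, regular for $\Lambda$ and $\|a^{-1}\|^q$.

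Given $y$, $\xi$, and $\delta\in(0,\frac12)$, take a rational $\xi'$ with $|\xi-\xi'|\le\delta$, and $t_\pm\in2\N$ with $|t_\pm-(1\pm\delta)t|\le2$. For large $t$ the cubes $Q_{t_-}(0)\subset Q_t(y)\subset Q_{t_+}(0)$ are separated by gaps of width at least $\delta t/4$. Across each gap we can interpolate between affine functions with gradients $\xi$ and $\xi'$, keeping the gradient below $|\xi|+C$. Therefore
\[
m_F(\ell_{\xi'},Q_{t_+}(0))-e_t\le m_F(\ell_\xi,Q_t(y))\le m_F(\ell_{\xi'},Q_{t_-}(0))+e_t,
\]
where $e_t:=C(1+|\xi|^p)\int_{Q_{t_+}(0)\setminus Q_{t_-}(0)}\Lambda$. So all limit points of $Z_t(\om,y,\xi)$ lie within $C\delta\av\Lambda(1+|\xi|^p)$ of $z(\xi')$.

It follows that the limit $\fh(\om,\xi)$ exists, is continuous in $\xi$, and does not depend on $y$. By stationarity it is invariant. The upper bound on $\fh$ is clear. The lower bound follows from \eqref{holder}, since $\fint\nabla u=\xi$ for every competitor $u$.

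The family $Z_t$, $t\ge1$, is uniformly integrable on $\Om\times Q$, being dominated by ergodic averages of $(1+|\xi|^p)\Lambda$. Hence it converges in $L^1(\Om\times Q)$. In particular $\inf_{r\in\N}\av{Z_r(\xi)}\le\fh(\xi)$ almost surely.

\textbf{Step 2: proof of \eqref{voltile}.} Let $\om$ be regular also for $Z_r(\xi)$, for all $r\in\N$ and all rational $\xi$. Choose $r$ with $\av{Z_r(\xi)}\le\fh(\xi)+\eta$. For $h\in Q_{r\e}(0)$ consider the cubes $Q_{r\e}(h+r\e z)$, $z\in\Z^n$, that are contained in $U$. The sum of $m_{F_\e}(\ell_\xi,\cdot)$ over these cubes has mean value at most $\int_UZ_r(x/\e,\xi)\,dx$ with respect to $h$. Choose an $h$ for which the sum does not exceed this number.

Let $u_\e$ be an almost minimiser in each cube and equal to $\ell_\xi$ in the rest of $U$. The rest has vanishing measure, so the energy bound in \eqref{voltile} holds. By Poincar\'e's inequality in each cube and \eqref{holder}, $\|u_\e-\ell_\xi\|_{L^1}=O(\e)$.

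\textbf{Step 3: quasiconvexity.} Let $\xi$ be rational. Let $\phi\in W^{1,\infty}_0(Q)$ be affine, with rational gradient $\xi_i$, on each simplex $T_i$ of a finite triangulation of $Q$. Then $m_{F_\e}(\ell_\xi,Q)\le\sum_im_{F_\e}(\ell_{\xi+\xi_i},T_i)$, and \eqref{voltile} gives $\fh(\xi)\le\int_Q\fh(\xi+\nabla\phi)$. Quasiconvexity follows by density and continuity.

Finally, let $\Om_1$ be the intersection of all translates of the set of those $\om$ used above.
\end{proof}

\section{The cell formula for the surface integrand}\label{s:surf}

For $\zeta\in\R^m_0$, $R\in O(n)$, and $\nu:=Re_n$ we define the stationary functions
\[
X_t(\om,y):=t^{1-n}m_{G(\om)}(u_{y,\zeta,\nu},Q^R_t(y)),\qquad Y_j:=\inf_{k\ge j}X_{2k}.
\]
They are measurable by Proposition \ref{p:meas}. By Fubini's theorem, for every rectifiable set $\Sigma$ of finite measure,
\begin{equation}\label{fub}
\Big\langle\,y\mapsto\int_{y+\Sigma}b\,d\hs\Big\rangle=\av b\,\hs(\Sigma).
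\end{equation}

\begin{prop}\label{p:surf}
There is an $\mathcal I$-measurable function $\gamma(\om,\zeta,R)$ such that $X_t\to\gamma$ a.e.\ in $\Om\times\R^n$ and in $L^1(\Om\times Q)$. In particular, almost surely
\begin{equation}\label{XY}
\inf_k\av{X_{2k}}\le\gamma=\lim_j\av{Y_j}.
\end{equation}
For given $R$, $\zeta$, $\zeta_1$, $\zeta_2$, the function $\gamma(\om,\cdot,R)$ almost surely satisfies the inequalities $(g1)$--$(g3)$ with $\av b$ in place of $b$, and $\gamma(\om,-\zeta,-R)=\gamma(\om,\zeta,R)$.
\end{prop}

\begin{proof}
\textbf{Step 1: convergence.} The group $\R^n$ acts on $\Om\times[0,1)^n$, preserving the measure, by $(\om,y)\mapsto(\tau_z\om,y+h-z)$, where $z$ is the integer part of $y+h$. Stationary functions are functions on this space. We let $z'\in\Z^{n-1}$ act through $h=R(z',0)$.

For a box $I\subset\R^{n-1}$ with longest side $l$, let $T(I):=R(\operatorname{int}I\times(-l/2,l/2))$. As in \cite{ACR,CDSZ}, put
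\[
\mu(I):=m_G(u_{y,\zeta,\nu},y+T(I)),\qquad B(I):=(1+|\zeta|)\int_{y+R(I\times\{0\})}b\,d\hs .
\]
Both processes are covariant, and $0\le\mu\le B$. The process $B$ is additive, and it is integrable by \eqref{fub}. If $I$ is partitioned into boxes $I_i$, the sets $T(I_i)$ are disjoint, lie in $T(I)$, and cover $\Pi^\nu_0\cap T(I)$ up to an $\hs$-null set. Patching competitors shows that $\mu$ is subadditive.

Let $I_k:=[-k,k)^{n-1}$. By Theorem \ref{t:AK}, $X_{2k}=(2k)^{1-n}\mu(I_k)$ converges a.e.\ to a stationary function $Y$. The averages $(2k)^{1-n}B(I_k)$ converge a.e.\ and in $L^1$, so $B(I_{k+1}\setminus I_k)=o(k^{n-1})$ a.e. For $2k\le t<2k+2$ we have
\[
\mu(I_{k+1})-B(I_{k+1}\setminus I_k)\le t^{n-1}X_t\le\mu(I_k)+B(I_{k+1}\setminus I_k).
\]
Hence $X_t\to Y$ a.e. The convergence holds in $L^1$ too, by uniform integrability.

\textbf{Step 2: the limit does not depend on $y$.} Fix $h\ne0$. Extend a competitor in $Q^R_t(y)$ to $Q^R_{t+3|h|}(y+h)$ by $u_{y+h,\zeta,\nu}$. The new jumps equal $\pm\zeta$. They lie in $y+\Sigma_t$, where $\Sigma_t$ is a deterministic set with $\hs(\Sigma_t)=O(t^{n-2})$. By \eqref{fub} their cost, divided by $t^{n-1}$, tends to $0$ in $L^1(\Om\times Q)$.

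So $Y(\om,y+h)\le Y(\om,y)$ a.e., and equality follows on replacing $h$ by $-h$. By Fubini's theorem $Y$ coincides a.e.\ with an invariant function $\gamma$ of $\om$ alone. Now \eqref{XY} follows from the $L^1$ convergence and from $Y_j\uparrow\gamma$.

\textbf{Step 3: properties of $\gamma$.} The upper bound in $(g3)$ follows from \eqref{fub}. The lower bound holds because a competitor must jump on almost every segment parallel to $\nu$. The symmetry holds because $u_{y,-\zeta,-\nu}=u_{y,\zeta,\nu}-\zeta$ a.e.

For $(g2)$, multiply a competitor for $\zeta_2$ by a multiple of an orthogonal matrix that maps $\zeta_2$ to $\zeta_1$. For $(g1)$, let $u$ be a competitor for $\zeta_1$. We may take it bounded by Lemma \ref{l:trunc}, so that it is constant on the sets of a Caccioppoli partition \cite[Theorem 4.23]{AFP}. Then $v:=u+(\zeta_2-\zeta_1)\chi_{\{u=\zeta_1\}}$ is a competitor for $\zeta_2$, with $S_v\subset S_u$ up to a null set and $|[v]-[u]|\le|\zeta_1-\zeta_2|$. Hence $(1-s)G(v)\le(1+s)G(u)$ with $s=\sigma(|\zeta_1-\zeta_2|)$, and this yields $(g1)$.
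\end{proof}

The next lemma is a weighted version of the coarea argument used in \cite{BDV,CDSZ0}. It also applies to $G_\e$ and $b_\e$, with the same constant.

\begin{lem}\label{l:quant}
For $M\ge1$ and $\eta>0$ there is $C'=C'(M,\eta,\sigma,m)$ with the following property. If $|\zeta|\ge1/M$, and if $w\in SBV^1(U)$ is bounded and equals $u_{y,\zeta,\nu}$ near $\partial U$, then
\[
m_G(u_{y,\zeta,\nu},U)\le(1+\eta)G(w,U)+C'\int_Ub\,|\nabla w|\,dx.
\]
\end{lem}

\begin{proof}
Choose $h>0$ so small that $2\sqrt m\,h<1/M$ and that $s:=\sigma(2\sqrt m\,h)$ satisfies $1+s\le(1+\eta)(1-s)$. For $c\in(0,h)^m$ partition $\R^m$ into the cells $c+h(z+[0,1)^m)$, $z\in\Z^m$. Let $\pi_c$ map each cell to one of its points, with $\pi_c(0)=0$ and $\pi_c(\zeta)=\zeta$.

For a.e.\ $c$ the function $\tilde w:=\pi_c(w)$ is a competitor for $m_G$. Its jump set lies in the union of the reduced boundaries of the sets $\{w_i\ge c_i+hj\}$. By the coarea formula \cite[Theorem 3.40]{AFP}, applied on $U\setminus S_w$, we can choose $c$ so that
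\[
\int_{S_{\tilde w}\setminus S_w}b\,d\hs\le\frac{\sqrt m}h\int_Ub\,|\nabla w|\,dx.
\]
Since $|\tilde w-w|\le\sqrt m\,h$, we have $|[\tilde w]-[w]|\le2\sqrt m\,h<1$. Thus the surface density of $\tilde w$ is at most $2b$ outside $S_w$. On $S_w$ it is at most $1+\eta$ times that of $w$, by $(g1)$.
\end{proof}

Fix countable dense subsets of $\R^m_0$ and of $O(n)$, both symmetric under change of sign, and let $\mathcal D$ be their product. Let $\Om_2$ be the set of those $\om$ that are regular for $b$ and for all the fields $X_{2k}$ and $Y_j$ with $(\zeta,R)\in\mathcal D$, and at which \eqref{XY} and the last assertion of Proposition \ref{p:surf} hold on $\mathcal D$. Then $P(\Om_2)=1$.

\begin{prop}\label{p:key}
Let $\om\in\Om_2$, $M\ge1$, and $\eta>0$. There is a constant $C_*$ such that the following holds for every $(\zeta,R)\in\mathcal D$ with $1/M\le|\zeta|\le M$ and every cube $D=Q^R_\rho(x)$. If $\e\to0$ along a sequence, $v_\e\in SBV^1(D)$, $|v_\e|\le M$, and $v_\e\to v$ in $L^1(D)$, then
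\[
\gamma(\zeta,R)\rho^{n-1}\le(1+\eta)\limsup_\e G_\e(v_\e,D)+\eta\rho^{n-1}+C_*\Big(\limsup_\e\int_Db_\e|\nabla v_\e|+\frac1\rho\int_D|v-u_{x,\zeta,\nu}|\Big).
\]
\end{prop}

\begin{proof}
Let $N\in\N$, $0<\delta<\frac14$, and $0<\kappa<\delta/4$. Let $r_\e$ be the largest element of $2\e\N$ not exceeding $\rho$. For small $\e$ and all $y\in B_{\kappa\rho}(x)$, the cube $U:=Q^R_{(1-\delta)\rho}(x)$ is compactly contained in $Q^R_{r_\e}(y)$. Glue $v_\e$ to $u_{y,\zeta,\nu}$ by Lemma \ref{l:glue}, with
\[
U':=Q^R_{(1-2\delta)\rho}(x),\qquad V:=Q^R_{r_\e}(y)\setminus\overline{Q^R_{(1-3\delta)\rho}(x)}.
\]
We have $\Pi^\nu_y\cap V\subset y+\Sigma$, where $\Sigma:=\Pi^\nu_0\cap\big(Q^R_\rho(0)\setminus Q^R_{(1-4\delta)\rho}(0)\big)$. Apply Lemma \ref{l:quant}, with $1/N$ in place of $\eta$, to the glued function. For fixed $j$ and small $\e$ we obtain
\begin{align*}
r_\e^{n-1}Y_j(y/\e)\le{}&\Big(1+\frac CN\Big)\Big(G_\e(v_\e,D)+(1+M)\int_{y+\Sigma}b_\e\,d\hs\Big)\\
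&+C'\int_Db_\e|\nabla v_\e|+\frac{CC'N}{\delta\rho}\int_Db_\e|v_\e-u_{y,\zeta,\nu}|.
\end{align*}
Average over $y\in B_{\kappa\rho}(x)$ and let $\e\to0$. The left-hand side tends to $\rho^{n-1}\av{Y_j}$. By \eqref{unif}, the average of the integral over $y+\Sigma$ tends to $\av b\hs(\Sigma)\le4n\delta\av b\rho^{n-1}$. The upper limit of the average of the last integral is at most
\[
\av b\Big(\int_D|v-u_{x,\zeta,\nu}|+2M\kappa\rho^n\Big).
\]
Let $j\to+\infty$ and use \eqref{XY}. It remains to choose $N$ large, then $\delta$ small, and then $\kappa$ small. These choices depend on $M$, $\eta$, and $\av b$, but not on $\zeta$, $R$, or $D$.
\end{proof}

For $\om\in\Om_2$ we define
\begin{equation}\label{gpm}
g^+(\zeta,\nu):=\lim_{\delta\to0}\ \sup\{\gamma(\zeta',R'):(\zeta',R')\in\mathcal D,\ |\zeta'-\zeta|+|R'e_n-\nu|<\delta\},
\end{equation}
and we define $g^-$ in the same way with an infimum. Then $g^+$ is upper semicontinuous, $g^-$ is lower semicontinuous, and $g^-\le g^+$. We shall see in Section \ref{s:gamma} that they coincide.

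\section{Small cracks do not lower the volume energy}\label{s:cracks}

The goal of this section is Proposition \ref{p:cracks}. The first lemma is essentially due to Kristensen \cite{K}. We include a short proof.

\begin{lem}\label{l:K}
Let $h$ be continuous, with $c|\xi|^p\le h(\xi)\le c'(1+|\xi|^p)$ for some $c,c'>0$. Then $\qc h_L\uparrow\qc h$ as $L\to+\infty$.
\end{lem}

\begin{proof}
Fix $\xi$ and let $l:=\sup_L\qc h_L(\xi)\le\qc h(\xi)$. The constants below may depend on $h$ and $\xi$. For $L\in\N$ choose $\phi_L\in C^\infty_c(Q)$ with $\int_Qh_L(\xi+\nabla\phi_L)\le l+1/L$. By the definition of $h_L$ there is a field $\Phi_L$, vanishing outside $Q$, with $\|\Phi_L\|_{L^p}\le C$ and $\|\nabla\phi_L-\Phi_L\|_{L^1}\le C/L$.

Let $\mathcal M$ be the maximal operator and fix $j\in\N$. Since $\|\mathcal M\Phi_L\|_{L^p}\le C$, some $s\in\{2,4,\dots,2^j\}$ satisfies $s^p|\{\mathcal M\Phi_L>s/2\}|\le C/j$. By the weak $L^1$ estimate, the set $S:=\{\mathcal M\nabla\phi_L>s\}$ then satisfies
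\[
s^p|S|\le C/j+C2^{jp}/L.
\]
Lipschitz truncation \cite{DMS} provides $\tilde\phi\in W^{1,\infty}_0(Q)$ with $|\nabla\tilde\phi|\le Cs$ and $\tilde\phi=\phi_L$ a.e.\ outside $S$. As $|\nabla\phi_L|\le2^j$ outside $S$,
\[
\qc h(\xi)\le\int_Qh(\xi+\nabla\tilde\phi)\le l+\frac1L+\max_{|\xi'|\le|\xi|+2^j}(h-h_L)(\xi')+\frac Cj+\frac{C2^{jp}}L.
\]
By Dini's theorem $h_L\to h$ locally uniformly. Let $L\to+\infty$ and then $j\to+\infty$.
\end{proof}

Let $f_L$ be obtained from $f(\om,x,\cdot)$ as in (g) of Section \ref{s:not}, and let $f_\infty:=f$. For $\kappa,r\in\N$ and $L\in\N\cup\{\infty\}$ define
\[
J^{\kappa,L}_r(\om,y,\xi):=\inf_{v\in W^{1,1}(Q_r(y))}\ \fint_{Q_r(y)}\Big(f_L(\om,x,\nabla v)+\frac\kappa r|v-\ell_\xi|\Big)dx.
\]
The value does not change if a constant is added to $\ell_\xi$. Hence it is stationary, and it is $\kappa\sqrt n$-Lipschitz in $\xi$. For finite $L$ the infimum can be taken over a countable set, so it is measurable.

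For finite $L$, mollification shows that every $v\in SBV_{\rm loc}(\R^n)$ and every affine $\ell$ with gradient $\xi$ satisfy
\begin{equation}\label{JSBV}
J^{\kappa,L}_r(y,\xi)\le\fint_{Q_r(y)}\Big(f(x,\nabla v)+\frac\kappa r|v-\ell|\Big)dx+\frac L{r^n}|D^sv|\big(\overline{Q_r(y)}\big).
\end{equation}

\begin{lem}\label{l:micro}
If $\Lambda$ and $\|a^{-1}\|^q$ are locally integrable at $\om$, then $J^{\kappa,L}_r\uparrow J^{\kappa,\infty}_r$ as $L\to+\infty$.
\end{lem}

\begin{proof}
Write $D=Q_r(y)$, and let $v_L$ be minimisers up to an error $1/L$. There are fields $\Phi_L$ with $\int_Df(x,\Phi_L)\le C$ and $\|\nabla v_L-\Phi_L\|_{L^1}\le C/L$. By \eqref{holder} the sequence $\nabla v_L$ is equi-integrable. So a subsequence of $v_L$ converges weakly in $W^{1,1}(D)$ to some $v$.

For fixed $L'$ the integrand $\qc f_{L'}$ is Carath\'eodory and quasiconvex, and $0\le\qc f_{L'}\le\Lambda+L'|\xi|$. Its integral is therefore sequentially weakly lower semicontinuous in $W^{1,1}$ \cite[Theorem II.4]{AF}. Letting $L'\to+\infty$ and using Lemma \ref{l:K} at each $x$, we get
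\begin{equation}\label{relax}
\fint_D\Big(\qc f(x,\nabla v)+\frac\kappa r|v-\ell_\xi|\Big)dx\le\lim_LJ^{\kappa,L}_r.
\end{equation}
By convexity $\qc f(x,\xi')\ge|\xi'a|^p$. Hence $|\nabla v\,a|^p\in L^1(D)$, and $f(x,\nabla v+\xi')\le\Theta(x)(1+|\xi'|^p)$ for all $\xi'$, with $\Theta\in L^1(D)$.

Let $(\phi_i)$ be $C^1$-dense in $C^\infty_c(Q)$, and put $H_i(x):=\int_Qf(x,\nabla v(x)+\nabla\phi_i(z))\,dz$. Then $H_i\in L^1(D)$ and $\qc f(x,\nabla v)=\inf_iH_i$. Given $\eta>0$, we can therefore partition $D$ into finitely many dyadic subcubes $D_l$, and choose indices $i_l$, so that
\[
\sum_l\int_{D_l}H_{i_l}\le\int_D\qc f(x,\nabla v)+\eta.
\]
Divide each $D_l$ into $k^n$ equal cubes, and in each of them add to $v$ a rescaled copy of $\phi_{i_l}$. The resulting functions $\tilde v_k\in W^{1,1}(D)$ converge uniformly to $v$. The Riemann--Lebesgue lemma applies, because the integrands are continuous in the periodic variable and dominated in $L^1$. It gives $\int_Df(x,\nabla\tilde v_k)\to\sum_l\int_{D_l}H_{i_l}$. So the left-hand side of \eqref{relax} is at least $J^{\kappa,\infty}_r$.
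\end{proof}

For $K\in\N$ and $\om\in\Om_1$ let
\[
\Delta^{\kappa,L}_{r,K}(\om,y):=\max_{|\xi|\le K}\big(\fh(\om,\xi)-J^{\kappa,L}_r(\om,y,\xi)\big)_+,
\]
and let it be $0$ outside $\Om_1$. This is an integrable field, bounded by $\av\Lambda(1+K^p)$ and nonincreasing in $\kappa$ and $L$.

\begin{lem}\label{l:Delta}
Almost surely, for every $K\in\N$,
\begin{equation}\label{Delta}
\lim_{\kappa\to+\infty}\ \limsup_{r\to+\infty}\ \lim_{L\to+\infty}\big\langle\Delta^{\kappa,L}_{r,K}\big\rangle=0.
\end{equation}
\end{lem}

\begin{proof}
By the conditional Fatou lemma it is enough to prove \eqref{Delta} without the brackets, at every $\om\in\Om_1$ and $y\in\R^n$. By Lemma \ref{l:micro} and Dini's theorem the innermost limit is $\Delta^{\kappa,\infty}_{r,K}$. If the claim fails, there are $c>0$, $r_k\to+\infty$, $\xi_k\to\xi$, and $v_k\in W^{1,1}(Q_{r_k}(y))$ such that
\[
\fint_{Q_{r_k}(y)}\Big(f(x,\nabla v_k)+\frac k{r_k}|v_k-\ell_{\xi_k}|\Big)dx\le\fh(\xi_k)-c.
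\]
Lemma \ref{l:bdry} then gives $\phi_k\in W^{1,1}_0(Q_{r_k}(y))$ with $\limsup_k\fint f(x,\xi+\nabla\phi_k)<\fh(\xi)$. This contradicts Proposition \ref{p:vol}.
\end{proof}

Let $\mathscr S$ be the countable family formed by $\Lambda$, $\|a^{-1}\|^q$, the fields $\Delta^{\kappa,L}_{r,K}$ with finite parameters, and the truncations $(\phi-s)_+$, $s\in\N$, of all these fields. Let $\Om_3$ be the set of those $\om\in\Om_1$ that satisfy \eqref{Delta} and are regular for the members of $\mathscr S$. A sequence of cubes $D_k=Q_{t_k}(y_k)$ is \emph{typical} for $\om$ if $t_k\to+\infty$ and $\fint_{D_k}\phi\to\av\phi$ for every $\phi\in\mathscr S$.

\begin{prop}\label{p:cracks}
Let $\om\in\Om_3$ and let $(D_k)$ be typical. Let $\phi_k\in SBV(\R^n)$ have compact support in $D_k$ and satisfy $|D^s\phi_k|(D_k)=o(|D_k|)$. Then, for every $\xi$,
\[
\liminf_k\fint_{D_k}f(x,\xi+\nabla\phi_k)\,dx\ge\fh(\xi).
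\]
\end{prop}

\begin{proof}
We may assume that the lower limit is a finite limit. For $s\ge1$ write
\[
D\phi_k=\Phi^s_k\Ln+\Psi^s_k,\qquad\Phi^s_k:=\nabla\phi_k\,\chi_{\{|\nabla\phi_k|\le s\}}.
\]
By \eqref{holder} the set $\{|\nabla\phi_k|>s\}$ has relative measure $O(1/s)$ in $D_k$. Using \eqref{holder} again on this set, together with typicality, we find
\[
e(s):=\limsup_k|D_k|^{-1}|\Psi^s_k|(\R^n)\to0\quad\text{as }s\to+\infty.
\]

\textbf{Step 1: a scale at which $\phi_k$ is almost affine.} Let $\varrho\in C^\infty_c(B_1(0))$ be a nonnegative radial mollifier. For a kernel $H$ put $H_r:=r^{-n}H(\cdot/r)$. Let $\phi^r_k:=\phi_k*\varrho_r$ and
\[
\beta_k(r):=|D_k|^{-1}\big(r^{-1}\|\phi_k-\phi_k^r\|_{L^1}+r\|\nabla^2\phi_k^r\|_{L^1}\big).
\]
We claim that for every set $\mathcal R$ of $N$ distinct powers of $2$,
\begin{equation}\label{scale}
\limsup_k\min_{r\in\mathcal R}\beta_k(r)\le\beta^N:=C\inf_{s\ge1}\big(sN^{-1/2}+e(s)\big).
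\end{equation}
Note that $\beta^N$ does not depend on $\mathcal R$ and tends to $0$ as $N\to+\infty$.

The radial field $\Gamma(x):=\frac{x}{n\alpha_n|x|^n}\int_{\{|z|>|x|\}}\varrho$ is integrable, is supported in the unit ball, and satisfies $\operatorname{div}\Gamma=\delta_0-\varrho$. Consequently the components of $r^{-1}(\phi_k-\phi_k^r)$ and of $r\nabla^2\phi_k^r$ are sums of components of $H_r*D\phi_k$, where $H$ runs over the components of $\Gamma$ and of $\nabla\varrho$.

Since $\Gamma$ is radial, $|\widehat\Gamma(z)|=|1-\widehat\varrho(z)|/|z|$. Thus all these kernels satisfy $|\widehat H(z)|\le C\min\{|z|,|z|^{-1}\}$. By Plancherel's theorem,
\[
\sum_{r\in\mathcal R}\sum_H\|H_r*\Phi^s_k\|_{L^2}^2\le Cs^2|D_k|.
\]
For large $k$ the convolutions are supported in a set of measure at most $2|D_k|$. Hence some $r\in\mathcal R$ satisfies $\sum_H\|H_r*\Phi^s_k\|_{L^1}\le CsN^{-1/2}|D_k|$. Since $\|H_r*\Psi^s_k\|_{L^1}\le C|\Psi^s_k|(\R^n)$, \eqref{scale} follows.

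\textbf{Step 2: choice of the parameters.} Fix $M>0$ and $\eta>0$, and let $h:=\qc(\fh)_M$. Then $h$ is quasiconvex, $h\le\fh$, and $0\le h(\xi')\le C_M(1+|\xi'|)$. We choose, in this order:
\begin{itemize}
\item $s\ge1$ with $C_Me(s)<\eta$, and an integer $K\ge2(|\xi|+s)$;
\item $\kappa$ and $r_0$ such that $\lim_L\av{\Delta^{\kappa,L}_{r,K}}<\eta$ for all $r\ge r_0$, using \eqref{Delta};
\item $N$ with $\kappa\beta^N<\eta$, and a set $\mathcal R$ of $N$ powers of $2$ larger than $r_0$;
\item $L$ such that $\av{\Delta^{\kappa,L}_{r,K}}<\eta$ for all $r\in\mathcal R$.
\end{itemize}
Passing to a subsequence, we may assume that the same $r\in\mathcal R$ minimises $\beta_k$ for all $k$.

\textbf{Step 3: conclusion.} Let $\xi_k(y):=\xi+\nabla\phi_k^r(y)$, $D_k':=Q_{t_k-r}(y_k)$, and $D_k'':=Q_{t_k+2r}(y_k)$. For $y\in D_k'$ apply \eqref{JSBV} with $v=\ell_\xi+\phi_k$ and with $\ell$ the first-order Taylor polynomial of $\ell_\xi+\phi_k^r$ at $y$. For every $z\in\R^n$ we have
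\[
\int_{\R^n}|\phi_k(y+z)-\phi_k^r(y)-\nabla\phi_k^r(y)z|\,dy\le\|\phi_k-\phi_k^r\|_{L^1}+|z|^2\|\nabla^2\phi_k^r\|_{L^1}.
\]
Integration in $y$ therefore gives
\begin{equation}\label{Jup}
\int_{D_k'}J^{\kappa,L}_r(y,\xi_k(y))\,dy\le\int_{D_k}f(x,\xi+\nabla\phi_k)+L|D^s\phi_k|(D_k)+C\kappa\beta_k(r)|D_k|.
\end{equation}

Where $|\xi_k|\le K$ we have $J^{\kappa,L}_r(y,\xi_k(y))\ge h(\xi_k(y))-\Delta^{\kappa,L}_{r,K}(y)$. Moreover $\int_{D_k''}h(\xi_k)\ge|D_k''|h(\xi)$, by quasiconvexity. With $S_k:=(D_k''\setminus D_k')\cup\{|\xi_k|>K\}$ we obtain
\begin{equation}\label{Jlow}
\int_{D_k'}J^{\kappa,L}_r(y,\xi_k(y))\,dy\ge|D_k|h(\xi)-\int_{D_k}\Delta^{\kappa,L}_{r,K}-\int_{S_k}h(\xi_k).
\end{equation}

To estimate the last term, put $P_k:=|\Psi^s_k*\varrho_r|$. Then $|\xi_k|\le|\xi|+s+P_k$ and $\|P_k\|_{L^1}\le|\Psi^s_k|(\R^n)$. On $\{|\xi_k|>K\}$ we have $P_k>|\xi|+s\ge1$, and so $h(\xi_k)\le3C_MP_k$ there. Since $|D_k''\setminus D_k'|=o(|D_k|)$, it follows that
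\[
\limsup_k|D_k|^{-1}\int_{S_k}h(\xi_k)\le4C_Me(s)<4\eta.
\]
Now \eqref{scale}, \eqref{Jup}, \eqref{Jlow}, and typicality give $\lim_k\fint_{D_k}f(x,\xi+\nabla\phi_k)\ge h(\xi)-C\eta$. Let $\eta\to0$ and then $M\to+\infty$. By Lemma \ref{l:K}, $h(\xi)$ tends to $\qc\fh(\xi)=\fh(\xi)$.
\end{proof}

\section{Proof of the \texorpdfstring{$\Gamma$}{Gamma}-convergence result}\label{s:gamma}

Let $\Om'$ be the set of those $\om\in\Om_2\cap\Om_3$ that are regular for $(b\|a^{-1}\|)^q$. We fix $\om\in\Om'$ and let $\e\to0$ along an arbitrary sequence.

\begin{prop}\label{p:liminf}
Let $A\in\A$. Let the $u_\e$ be uniformly bounded, with $u_\e\to u$ in $L^1(A)$ and $\liminf_\e E_\e(u_\e,A)<+\infty$. Then $u\in SBV^p(A)$ and
\[
\int_A\fh(\nabla u)\,dx+\int_{S_u\cap A}g^+([u],\nu_u)\,d\hs\le\liminf_\e E_\e(u_\e,A).
\]
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that the lower limit is a limit and that the measures $E_\e(u_\e,\cdot)$ converge weakly$^*$ in $A$ to a measure $\mu$. By \eqref{holder}, $(g3)$, and Ambrosio's theorem, $u\in SBV^1(A)$. We bound from below the densities of $\mu$ with respect to $\Ln$ and to $\hs\llcorner S_u$. The first bound also gives $\nabla u\in L^p$.

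\textbf{Step 1: volume density.} Let $x$ be a point at which $\rho^{-n}\mu(\overline{Q_\rho(x)})\to\theta<+\infty$ and at which $u$ is differentiable in the $L^1$ sense, with $\xi=\nabla u(x)$. Almost every $x$ is such a point. Take $\rho_k\to0$. By a diagonal argument we can choose $\e_k$ so small that the cubes $D_k:=Q_{t_k}(x/\e_k)$, $t_k:=\rho_k/\e_k$, are typical, and that $v_k(y):=\e_k^{-1}u_{\e_k}(\e_ky)$ satisfies
\[
\limsup_k\fint_{D_k}f(y,\nabla v_k)\le\theta,\qquad\frac1{t_k}\fint_{D_k}|v_k-\ell_k|\to0,\qquad\hs(S_{v_k}\cap D_k)=O(\rho_kt_k^{n-1}),
\]
for suitable affine functions $\ell_k$ with gradient $\xi$. The functions $\phi_k$ given by Lemma \ref{l:bdry} satisfy $|D^s\phi_k|(D_k)=O(\rho_kt_k^n)$. Proposition \ref{p:cracks} yields $\fh(\xi)\le(1+\eta)\theta+\eta$ for every $\eta>0$.

\textbf{Step 2: surface density.} Let $\theta$ now be the density of $\mu$ with respect to $\hs\llcorner S_u$ at $x$, and let $\zeta:=[u](x)$, $\nu:=\nu_u(x)$. For $\hs$-a.e.\ $x\in S_u$, the measures $\rho^{1-n}\mu(x+\rho\,\cdot)$ converge weakly$^*$ to $\theta\,\hs\llcorner\Pi^\nu_0$ \cite[Theorems 2.22 and 2.83]{AFP}. Moreover $u(x+\rho\,\cdot)-u^-(x)\to u_{0,\zeta,\nu}$ in $L^1_{\rm loc}$.

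Let $(\zeta',R')\in\mathcal D$ with $\zeta'$ close to $\zeta$, and let $D:=Q^{R'}_\rho(x)$. By the second inequality in \eqref{holder},
\begin{equation}\label{nomix}
\limsup_\e\int_Db_\e|\nabla u_\e|\le\mu(\overline D)^{1/p}\Big(\big\langle(b\|a^{-1}\|)^q\big\rangle\rho^n\Big)^{1/q}=O(\rho^{n-1+1/q}).
\end{equation}
Apply Proposition \ref{p:key} to $v_\e:=u_\e-u^-(x)$, divide by $\rho^{n-1}$, and let $\rho\to0$. We find
\[
\gamma(\zeta',R')\le(1+\eta)\,\theta\,\hs(\Pi^\nu_0\cap R'\overline Q)+\eta+C_*\int_{R'Q}|u_{0,\zeta,\nu}-u_{0,\zeta',R'e_n}|\,dy.
\]
The constant $C_*$ does not depend on $(\zeta',R')$. Letting $(\zeta',R'e_n)\to(\zeta,\nu)$ and then $\eta\to0$, we get $g^+(\zeta,\nu)\le\theta$.
\end{proof}

Let $E''(\cdot,U)$ be the $\Gamma$-upper limit of $E_\e(\cdot,U)$ in $L^0$. It is lower semicontinuous, increasing in $U$, and unchanged if a constant is added to $u$. We also write
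\[
\mathcal E(u,S):=\int_S(1+|\nabla u|^p)\,dx+\hs(S_u\cap S).
\]

\begin{lem}\label{l:upper}
Let $u$ be bounded, and let $U',U,V\in\A$.
\begin{itemize}
\item[(a)] For every $\eta>0$ there is a uniformly bounded sequence $u_\e\to u$ such that $\limsup_\e E_\e(u_\e,U)\le E''(u,U)+\eta$.
\item[(b)] If $U'\cc U$, then $E''(u,U'\cup V)\le E''(u,U)+E''(u,V)$.
\item[(c)] If $u$ is in $SBV^p$ in a neighbourhood of $\overline U$, then $E''(u,U)\le C\mathcal E(u,\overline U)$, where $C=\av\Lambda+(1+2\|u\|_{L^\infty})\av b$.
\item[(d)] For all $\xi$, $\zeta$, $\nu$, $x$, and $\rho$,
\[
E''(\ell_\xi,U)\le\fh(\xi)|U|,\qquad E''(u_{x,\zeta,\nu},B_\rho(x))\le g^-(\zeta,\nu)\alpha_{n-1}\rho^{n-1}+\av\Lambda\alpha_n\rho^n.
\]
\end{itemize}
\end{lem}

\begin{proof}
For (a), apply Lemma \ref{l:trunc} with $k=\|u\|_{L^\infty}+1$ to a recovery sequence. For (b), glue two sequences $u_\e$, $v_\e$ given by (a) by means of Lemma \ref{l:glue}, and use that $\int_{U\cap V}\Lambda_\e|u_\e-v_\e|^p\to0$.

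(c) Let $U^s$ be the $s$-neighbourhood of $U$. By Fubini's theorem, the mean value of $E_\e(u(\cdot-h),U)$ over $h\in B_s(0)$ is at most
\[
\int_{U^s}(1+|\nabla u|^p)\Big(\fint_{B_s(x)}\Lambda_\e\Big)dx+(1+2\|u\|_{L^\infty})\int_{S_u\cap U^s}\Big(\fint_{B_s(x)}b_\e\Big)d\hs.
\]
By \eqref{unif} there are $h_\e\in B_s(0)$ with $\limsup_\e E_\e(u(\cdot-h_\e),U)\le C\mathcal E(u,U^s)$. Let $s\to0$ by a diagonal argument.

(d) The first inequality follows from \eqref{voltile}, lower semicontinuity, and the continuity of $\fh$. For the second, let $(\zeta,R)\in\mathcal D$, $\nu=Re_n$, $r\in2\N$, and $s>0$. Let $\mathcal Z_\e$ be the set of points of $r\e R(\Z^{n-1}\times\{0\})$ with norm less than $\rho+2s$.

For $h\in B_s(x)$ define $u_{\e,h}$ as follows. In each cube $Q^R_{r\e}(h+z)$, $z\in\mathcal Z_\e$, it is an almost minimiser for $m_{G_\e}(u_{h,\zeta,\nu},\cdot)$. Elsewhere it equals $u_{h,\zeta,\nu}$. For small $\e$ the closures of these cubes cover $\Pi^\nu_h\cap B_\rho(x)$, so we can arrange that
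\[
E_\e(u_{\e,h},B_\rho(x))\le(r\e)^{n-1}\sum_{z\in\mathcal Z_\e}X_r\Big(\frac{h+z}\e\Big)+\int_{B_\rho(x)}\Lambda_\e+\e.
\]
By \eqref{unif}, the mean value over $h$ of the first term on the right tends to $\av{X_r}\alpha_{n-1}(\rho+2s)^{n-1}$. For each $\e$ choose an $h$ at which this term does not exceed its mean value. The function $u_{\e,h}$ agrees with $u_{x,\zeta,\nu}$ at distance more than $s+r\e$ from $\Pi^\nu_x$.

Letting $s\to0$ and using \eqref{XY}, we obtain the desired inequality with $\gamma(\zeta,R)$ in place of $g^-(\zeta,\nu)$. The general case follows by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:formulas}]
Part (i) is contained in Proposition \ref{p:vol}. By Proposition \ref{p:liminf} and Lemma \ref{l:upper}(a),(d),
\[
g^+(\zeta,\nu)\alpha_{n-1}\rho^{n-1}\le E''(u_{0,\zeta,\nu},B_\rho(0))\le g^-(\zeta,\nu)\alpha_{n-1}\rho^{n-1}+\av\Lambda\alpha_n\rho^n.
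\]
Letting $\rho\to0$ we see that $g^+=g^-$. We call this function $\gh$. It is continuous, and $\gh(\zeta,Re_n)=\gamma(\zeta,R)$ on $\mathcal D$. Hence it inherits $\mathcal I$-measurability and $(g1)$--$(g4)$ from Proposition \ref{p:surf}.

Any given pair $(\zeta,R)$ can be added to $\mathcal D$. By continuity this does not change $\gh$, except on a null set. So the formula in (ii) holds for every $(\zeta,R)$.
\end{proof}

We shall use the density theorem of Cortesani and Toader \cite[Theorem 3.1]{CT} in the following form. Let $A_0$ be a ball and $u\in SBV^p(A_0)\cap L^\infty$. Then there are $w_k\in SBV^p(A_0)$ such that:
\begin{itemize}
\item $\overline{S_{w_k}}$ is a finite union of $(n-1)$-simplices intersected with $A_0$, and $w_k\in W^{l,\infty}(A_0\setminus\overline{S_{w_k}})$ for every $l$;
\item $w_k\to u$ in $L^1$ and $\nabla w_k\to\nabla u$ in $L^p$;
\item for every $A\cc A_0$ and every upper semicontinuous $\varphi\ge0$ with $\varphi(\zeta_1,\zeta_2,\nu)=\varphi(\zeta_2,\zeta_1,-\nu)$,
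\[
\limsup_k\int_{S_{w_k}\cap\overline A}\varphi(w_k^+,w_k^-,\nu_{w_k})\,d\hs\le\int_{S_u\cap\overline A}\varphi(u^+,u^-,\nu_u)\,d\hs.
\]
\end{itemize}
This applies to $\varphi=\gh(\zeta_1-\zeta_2,\nu)$, extended by $\av b$ where $\zeta_1=\zeta_2$.

\begin{proof}[Proof of Theorem \ref{t:gamma}]
\textbf{Step 1: liminf inequality.} Let $A\in\A$, $u_\e\to u$ in $L^0$, and $E_\e(u_\e,A)\to e<+\infty$. By \eqref{holder} and Ambrosio's theorem, $u\in GSBV^1(A)$. Fix $k$ and $N$, and apply Lemma \ref{l:trunc}. Along a subsequence the same index $j$ can be used for all $\e$, and Proposition \ref{p:liminf} gives
\[
\Eh(\psi_j(u),A)\le(1+C/N)e+\av\Lambda\,|A\cap\{|u|\ge k\}|.
\]
The energy densities of $\psi_j(u)$ and $u$ agree where $|u|<k$ and where $|u^\pm|<k$. Letting $k,N\to+\infty$ we obtain $u\in GSBV^p(A)$ and $\Eh(u,A)\le e$.

\textbf{Step 2: limsup inequality for piecewise smooth functions.} Let $A\cc A_0$, and let $w$ be one of the approximating functions in the density theorem. We show that $E''(w,A)\le\Eh(w,\overline A)$, where the right-hand side denotes the energy integrated over $\overline A$.

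For $\mathcal E(w,\cdot)$-a.e.\ $x\in\overline A$ one of two cases occurs. Either $w$ is smooth near $x$, and we let $w_x$ be its first-order Taylor polynomial. Or $S_w$ is a hyperplane near $x$, $w$ is smooth up to it on both sides, and $[w](x)\ne0$. In this case we let $w_x:=w^-(x)+u_{x,[w](x),\nu_w(x)}$.

Fix $\delta\in(0,\frac14)$. In a ball $B=B_\rho(x)$ set $\tilde w:=\varphi w_x+(1-\varphi)w$, where $\varphi\in C^\infty_c(B,[0,1])$ equals $1$ on $B_{(1-\delta)\rho}(x)$ and $|\nabla\varphi|\le2/(\delta\rho)$. For all small $\rho$ we have $|\tilde w-w|\le\delta$ and
\begin{equation}\label{balls}
E''(w_x,B)\le\Eh(w,B)+\delta\,\mathcal E(w,B),\qquad\mathcal E\big(\tilde w,\overline B\setminus B_{(1-2\delta)\rho}(x)\big)\le3n\delta\,\mathcal E(w,B).
\end{equation}
The first inequality follows from Lemma \ref{l:upper}(d) and the continuity of $\fh$ and $\gh$. For the second, note that in the smooth case $\nabla\tilde w\to\nabla w(x)$ uniformly in $B$ as $\rho\to0$. In the jump case $\nabla\tilde w$ stays bounded, so the volume terms are $o(\rho^{n-1})$.

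By the Vitali--Besicovitch theorem there are finitely many such balls $B_i=B_{\rho_i}(x_i)$, with $\rho_i<\delta$ and disjoint closures, that cover $\overline A$ up to a set of $\mathcal E(w,\cdot)$-measure at most $\delta$. Let $\tilde w$ be the modification of $w$ in all of them. Apply Lemma \ref{l:upper}(b) with
\[
U=\bigcup_iB_{(1-\delta)\rho_i}(x_i),\qquad U'=\bigcup_iB_{(1-3\delta/2)\rho_i}(x_i),\qquad V=A\setminus\bigcup_i\overline{B_{(1-2\delta)\rho_i}(x_i)}.
\]
Together with Lemma \ref{l:upper}(c) and \eqref{balls}, this gives
\[
E''(\tilde w,A)\le\sum_iE''(w_{x_i},B_i)+C\mathcal E(\tilde w,\overline V)\le\Eh(w,A^\delta)+C\delta.
\]
Here $A^\delta$ is the $\delta$-neighbourhood of $A$, and $C$ does not depend on $\delta$. The claim follows as $\delta\to0$, by lower semicontinuity.

\textbf{Step 3: limsup inequality for bounded functions.} Let $A$ have Lipschitz boundary, and let $u\in SBV^p(A)\cap L^\infty$. By local reflections, $u$ extends to a function in $SBV^p(A_0)\cap L^\infty$ on a ball $A_0\supset\supset A$, with $\hs(S_u\cap\partial A)=0$. Step 2, the density theorem, and lower semicontinuity give $E''(u,A)\le\Eh(u,A)$.

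Suppose now that $a$, $\Lambda$, and $b$ are bounded and that $A\in\A$ is arbitrary. Take a compact set $K$ and open sets with $K\subset U'\cc U\cc A$, where $U$ has Lipschitz boundary. Use Lemma \ref{l:upper}(b) with $V=A\setminus K$, and the constant sequence on $V$. This gives $E''(u,A)\le\Eh(u,A)+C\mathcal E(u,A\setminus K)$. Let $K$ increase to $A$.

\textbf{Step 4: conclusion.} Let $\Eh(u,A)<+\infty$. Then $\psi^k(u)\in SBV^p(A)\cap L^\infty$ and $\psi^k(u)\to u$ in $L^0$. Moreover $\Eh(\psi^k(u),A)\to\Eh(u,A)$, by dominated convergence and $(g2)$ for $\gh$. Hence $E''(u,A)\le\Eh(u,A)$.

If $u\in L^r_{\rm loc}$, then $\psi^k(u)\to u$ in $L^r_{\rm loc}$. The sequences in Lemma \ref{l:upper}(a) also converge in $L^r_{\rm loc}$. So the limsup inequality holds in that topology too.
\end{proof}

\section{Optimality of the moment conditions}\label{s:opt}

In this section we prove Theorem \ref{t:optimal}. We may take $m=1$ and $u_0=\chi_{\{x_n\ge0\}}$, because passing from $u$ to $u\cdot\zeta_0$ does not increase $M_\e$. Our media are built from the \emph{rows} $\{i-\frac12\le x_n<i+\frac12\}$, $i\in\Z$. Each row receives a pattern, independently of the others and with the same distribution. The patterns depend only on $(x_1,x_n)$ and are $1$-periodic in $x_1$. Such a medium is stationary and ergodic for the action of $\Z^n$ in which $\tau_z$ shifts the rows by $z_n$.

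We first assume \eqref{bad} and construct a medium without a $\Gamma$-limit.

\subsection{The patterns}
Under \eqref{bad} the variable $b$ is unbounded. We define the \emph{tough} and the \emph{brittle} materials by
\[
\mathsf T:=\{b\ge b_0+2\},\qquad\theta:=\tfrac13\law(\mathsf T)>0,\qquad b_1:=b_0+\tfrac\theta4,\qquad\mathsf B:=\{b\le b_1,\ \lambda\le\lambda_{\mathsf B}\},
\]
with $\lambda_{\mathsf B}$ so large that $\law(\mathsf B)>0$. A \emph{box} is a set
\[
W=\{\lambda_W/2<\lambda\le\lambda_W,\ 2B_W\le b<4B_W\},\qquad\lambda_W,B_W\in2^\Z.
\]
For every $K$, the function $b^q\lambda^{1-q}$ is $\law$-integrable on $\{b\le K\}\cup\{b\le K\lambda\}$. Therefore
\begin{equation}\label{diverge}
\sum_{W:\ B_W\ge K\max\{1,\lambda_W\}}\law(W)\,B_W^q\,\lambda_W^{1-q}=+\infty\qquad\text{for every }K.
\end{equation}

To \emph{fill} a region of positive area with a set $S$, where $\law(S)>0$, means to define $(\lambda,b)$ there as a Borel map into $S\cap\operatorname{supp}\law$ whose distribution is $\law$ conditioned on $S$. We describe two kinds of patterns in the cell $[0,1)\times[-\frac12,\frac12)$ of the $(x_1,x_n)$-plane.

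In the \emph{plain} pattern the stripe $\{0\le x_1\le\theta\}$ is filled with $\mathsf T$. The rest of the cell is called \emph{free}. Its values in $\operatorname{supp}\law$ will be specified at the end.

A \emph{bridged} pattern is determined by a box $W$, with $\law(W)>0$ and $B:=B_W\ge b_0+2$, and by a length $d$ with $\theta/d\in\N$. Divide $[0,\theta]$ into intervals of length $d$. For each midpoint $c$, fill the \emph{bar}
\[
\{|x_1-c|\le d/(2B),\ |x_n|\le d\}
\]
with $W$. Fill the rest of $\{0\le x_1\le\theta,\ |x_n|\ge d/2\}$ with $\mathsf T$, and everything else with $\mathsf B$. The bars have total area $2\theta d/B$.

\begin{lem}[Stretching the bars]\label{l:stretch}
Let $\delta:=1/(16(1+b_1))$. Suppose that row $i$ carries a bridged pattern with
\begin{equation}\label{dstar}
d\ge d^*(W,\e):=\frac1{2\delta\e}\Big(\frac{8\lambda_W}{B_W}\Big)^{q-1}.
\end{equation}
Then there is a function $u$, equal to $1$ for $x_n>\e(i+1)$ and to $0$ for $x_n<\e(i-1)$, with $M_\e(u)\le(1+2\e)(b_0+\frac34\theta)$.
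\end{lem}

\begin{proof}
Let $w\in(d/(2B),d/2)$. In the rectangles $\{|x_1-c|<w,\ |x_n-i|<\delta d\}$, repeated periodically, let $v:=(x_n-i+\delta d)/(2\delta d)$. Elsewhere let $v:=\chi_{\{x_n>i\}}$. Put $u:=v(\cdot/\e)$.

The jump set of $v$ consists of parts of $\{x_n=i\}$ and of the vertical sides of the rectangles. It lies in the brittle material. So the surface energy per period is at most $b_1(1+4\delta\theta)\le b_0+\theta/2$. If $w$ is close enough to $d/(2B)$, the volume energy of $v$ per period is at most
\[
\frac\theta d\,(2\delta d)^{1-p}\Big(\lambda_W\frac dB+\lambda_{\mathsf B}\Big(2w-\frac dB\Big)\Big)\le2\theta(2\delta d)^{1-p}\frac{\lambda_W}B.
\]
In $M_\e(u)$ the volume energy carries an extra factor $\e^{1-p}$ relative to the surface energy. By \eqref{dstar} the product is at most $\theta/4$. Finally, $Q/\e$ meets at most $2+1/\e$ periods.
\end{proof}

\subsection{A divergence-free field}
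Consider any assignment of patterns to the rows. Let $b^\flat$ equal $b_0+B_W+1$ on the bars, $b_0+2$ on the regions filled with $\mathsf T$, and $b_0$ elsewhere. Then $b^\flat$ is upper semicontinuous and $b^\flat\le b$ everywhere.

Let $\Psi_0(x_1):=\int_0^{x_1}\chi_{[0,\theta]+\Z}$. For a bridged pattern let $\Psi_1(x_1):=B\int_0^{x_1}\chi_S$, where $S$ is the projection of the bars on the $x_1$-axis. Then $\Psi_1=\Psi_0$ outside the stripes, and $|\Psi_1-\Psi_0|\le d/2$.

We define a locally Lipschitz function $\Psi(x_1,x_n)$. In plain rows $\Psi:=\Psi_0$. In a bridged row $i$ we put $\Psi:=\Psi_1$ for $|x_n-i|\le d/2$ and $\Psi:=\Psi_0$ for $|x_n-i|\ge d$, and we interpolate affinely in $x_n$ in between. Almost everywhere, $|\nabla\Psi|$ is at most $B+1$ on the bars, at most $2$ on the tough regions, and $0$ elsewhere. Thus the field
\[
\mathbf j:=(b_0+\partial_1\Psi)e_n-\partial_n\Psi\,e_1
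\]
satisfies
\begin{equation}\label{flux}
\operatorname{div}\mathbf j=0,\qquad|\mathbf j|\le b^\flat\ \text{ a.e.},\qquad\text{and moreover}\quad|\Psi-\theta x_1|\le1.
\end{equation}

By the de la Vall\'ee Poussin criterion there is a nonnegative superlinear function $\Theta$ such that $C_0:=1+\int\Theta(\lambda^{1-q})\,d\law$ is finite.

\begin{lem}[Breaking the bars]\label{l:break}
There is $\eta>0$ such that for every $\Sigma>0$ there is $\e(\Sigma)>0$ with the following property. Let $\e<\e(\Sigma)$. Consider any assignment of patterns, with any values in $\operatorname{supp}\law$ on the free regions, such that $b^\flat\le\Sigma$ in $Q/\e$ and $\int_Q\Theta(\lambda_\e^{1-q})\le C_0$. Then
\[
M_\e(u)\ge b_0+\tfrac78\theta\qquad\text{whenever }0\le u\le1\text{ and }\|u-u_0\|_{L^1(Q)}\le\eta.
\]
\end{lem}

\begin{proof}
Put $\beta:=b_0+\theta$. The bound involving $\Theta$ and \eqref{holder} give a function $\varpi$, with $\varpi(0+)=0$ and depending only on $\law$ and $p$, such that $\int_S|\nabla u|\le\varpi(|S|)$ for all $S\subset Q$ whenever $M_\e(u)\le\beta$. Choose $\rho<\frac12$ and then $\eta$ so that
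\[
\varpi(2\rho)+\eta/\rho<\theta/(8\beta).
\]

Suppose that the statement fails for some $\Sigma$. Then there are $\e_i\to0$, media, and functions $u_i$ as in the statement, with $M_{\e_i}(u_i)<\beta-\theta/8$. Denote the rescaled toughness and field by $b_i$ and $\mathbf j_i$. Along a subsequence, $u_i\to v\in SBV^1(Q)$ in $L^1$, $\nabla u_i\rightharpoonup\nabla v$ and $|\nabla u_i|\rightharpoonup H$ in $L^1$, and $b_i\hs\llcorner S_{u_i}$ converges weakly$^*$ to a measure $\mu$ with $\mu(Q)\le\beta-\theta/8$. The fields $\mathbf j_i$ are bounded by $\Sigma$, and they converge weakly$^*$ to $\beta e_n$ by the last inequality in \eqref{flux}.

Let $\varphi\in C^1_c(Q)$. We mollify $\mathbf j_i$, integrate by parts, and pass to the limit in the mollification. Since $b^\flat$ is upper semicontinuous and $|[u_i]|\le1$, we get
\[
\Big|\int_Qu_i\,\mathbf j_i\cdot\nabla\varphi\,dx\Big|\le\Sigma\int_Q|\varphi||\nabla u_i|\,dx+\int_{S_{u_i}}|\varphi|\,b_i\,d\hs.
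\]
Letting $i\to+\infty$ we find $\beta|D_nv|\le\Sigma H\Ln+\mu$. Taking singular parts eliminates $\Sigma$ and gives $\beta|D^s_nv|(Q)\le\beta-\theta/8$.

On the other hand, integrate $v(x)-v(x-\rho e_n)$ over $Q\cap\{0<x_n<\rho\}$. Since $\|v-u_0\|_{L^1}\le\eta$, this shows that $|D_nv|(Q\cap\{|x_n|<\rho\})\ge1-\eta/\rho$. Therefore
\[
|D_n^sv|(Q)\ge1-\eta/\rho-\varpi(2\rho)>1-\theta/(8\beta),
\]
which is a contradiction.
\end{proof}

\subsection{The random medium}
We choose by induction, for $k\ge1$, a finite family of bridged patterns \emph{of level $k$}, their probabilities, and two scales $\e_k$ and $\e_k'$. Put $\e_0':=1$. At step $k$ let
\[
\pi_k:=2^{-k}\min\{\e'_{k-1},\law(\mathsf B)/3\},\qquad\e_k:=\pi_k^2.
\]
Consider the boxes with $\law(W)>0$, $B_W\ge b_0+2$, and $d^*(W,\e_k)\le\theta$. For each of them choose $d_W$, with $\theta/d_W\in\N$, between $d^*(W,\e_k)$ and $2d^*(W,\e_k)$. The bars of the corresponding pattern have area
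\[
A_W:=2\theta d_W/B_W\le C\e_k^{-1}\lambda_W^{q-1}B_W^{-q}.
\]
By \eqref{diverge}, $\sum_W\law(W)/A_W=+\infty$. So we can give finitely many of these patterns probabilities $\pi_{k,W}$ such that
\begin{equation}\label{mass}
\sum_W\pi_{k,W}=\pi_k,\qquad\pi_{k,W}A_W\le2^{-k}\law(W)/3.
\end{equation}
These are the patterns of level $k$. Let $\Sigma_k$ be the maximum of $b^\flat$ over the patterns of level at most $k$. Choose $0<\e_k'<\min\{\e(\Sigma_k),\e'_{k-1}/2\}$. This completes step $k$.

The plain pattern receives the remaining probability $\pi_0:=1-\sum_{k\ge1}\pi_k\ge\frac23$. We now fill its free region. Each of the three other kinds of regions contributes a measure at most $\law/3$ to the distribution of $(\lambda,b)$ on $\Om\times Q$:
\begin{itemize}
\item the tough regions, because their area in each cell is at most $\theta=\law(\mathsf T)/3$;
\item the brittle regions, because $\sum_{k\ge1}\pi_k\le\law(\mathsf B)/3$;
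\item the bars, by \eqref{mass} and because distinct boxes are disjoint.
\end{itemize}
Subtracting these contributions from $\law$ leaves a nonnegative measure of total mass $\pi_0(1-\theta)$. We give the free region this distribution, normalised. The resulting medium has law $\law$. The choice of the $\e_k'$ is not affected, because Lemma \ref{l:break} is uniform in the values on the free regions.

\begin{proof}[Proof of Theorem \ref{t:optimal}]
Assume \eqref{bad} and consider the medium just constructed. The probability that none of the rows $1\le i\le\pi_k^{-3/2}$ has level $k$ is at most $\exp(1-\pi_k^{-1/2})$, which is summable. Also $\e_k\pi_k^{-3/2}\to0$. By the Borel--Cantelli lemma and Lemma \ref{l:stretch}, almost surely
\[
\Gamma\text{-}\limsup_kM_{\e_k}(u_0)\le b_0+\tfrac34\theta.
\]

The cube $Q/\e_k'$ meets at most $3/\e_k'$ rows. The probability that one of them has level greater than $k$ is at most $3\cdot2^{-k}$. So, almost surely, $b^\flat\le\Sigma_k$ in $Q/\e_k'$ for all large $k$. Moreover $\int_Q\Theta(\lambda_\e^{1-q})\to C_0-1$ by Lemma \ref{l:erg}. Truncation to $[0,1]$ does not increase $M_\e$, so Lemma \ref{l:break} gives, almost surely,
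\[
\Gamma\text{-}\liminf_kM_{\e_k'}(u_0)\ge b_0+\tfrac78\theta.
\]
Hence $M_\e$ has no $\Gamma$-limit.

The implication (i)$\Rightarrow$(ii) follows from Theorems \ref{t:formulas} and \ref{t:gamma} with $a=\lambda^{1/p}I$. Suppose that (i) fails and that \eqref{bad} does not hold. Consider the medium that is constant in each row, with independent values $(\lambda^i,b^i)$ of law $\law$. There are three cases.

If $b_0=0$, then $\inf_ib^i=0$ almost surely. For each $i$ the functions $\chi_{\{x_n>\e i\}}$ converge to $u_0$ and have energy $b^i$. So the $\Gamma$-upper limit at $u_0$ is $0$.

If $\int\lambda^{1-q}\,d\law=+\infty$, then almost surely $I_\e:=\int_0^\rho\lambda_\e^{1-q}\,dx_n\to+\infty$ for every $\rho>0$. Let $u_\e(x_n)$ pass from $0$ to $1$ in $(0,\rho)$ with derivative $\lambda_\e^{1-q}/I_\e$. Its energy is $I_\e^{1-p}\to0$. Letting $\rho\to0$ we see again that the $\Gamma$-upper limit at $u_0$ is $0$.

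In the remaining case $b_0>0$, $\lambda^{1-q}$ is integrable, and $\int\lambda\,d\law=+\infty$. Apply Theorem \ref{t:gamma} to the smaller coefficients $(\min\{\lambda,K\},b_0)$, and use Jensen's inequality on lines parallel to $e_1$ in the cell formula. This shows that the $\Gamma$-lower limit of $M_\e$ at the function $x\mapsto x_1$ is at least $\int\min\{\lambda,K\}\,d\law$ for every $K\in\N$. So it is infinite.

In each case (ii) fails.
\end{proof}

\section*{Appendix. Measurability of the cell problems}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

The argument is that of \cite[Proposition A.1]{CDSZ}. We repeat it to show that no upper bound on $g$ is needed.

\begin{prop}\label{p:meas}
Let $U$ be an open box, possibly rotated. The functions
\[
(\om,y)\mapsto m_{F(\om)}(\ell_\xi,y+U)\qquad\text{and}\qquad(\om,y)\mapsto m_{G(\om)}(u_{y,\zeta,\nu},y+U)
\]
are measurable for the completion of $P\otimes\Ln$.
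\end{prop}

\begin{proof}
We translate the competitors to $U$, so that the class of competitors no longer depends on $y$. By the projection theorem \cite[Theorem III.23]{CV}, the infimum of a jointly measurable function over a Polish space is measurable for the completed $\sigma$-algebra.

For $m_F$ the space is $W^{1,1}_0(U)$. The functional is jointly measurable, being the increasing limit of the Carath\'eodory functionals with integrands $\min\{f,k\}$.

For $m_G$, Lemma \ref{l:trunc} allows us to restrict to bounded competitors. These form the union over $k\in\N$ of the sets $\mathcal X_k$ of all $u\in SBV_{\rm pc}(U)$ such that $|u|\le k$, $\hs(S_u)\le k$, and $u=u_{0,\zeta,\nu}$ within distance $1/k$ of $\partial U$. Each $\mathcal X_k$ is compact in $L^1(U)$, by \cite[Theorems 4.7 and 4.8]{AFP}.

The map $u\mapsto|Du|$ is a Borel kernel on $\mathcal X_k$, because $u\mapsto|Du|(O)$ is lower semicontinuous for every open set $O$. Let
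\[
\Xi(u,x):=\lim_{j\to+\infty}\frac{Du(B_{1/j}(x)\cap U)}{\alpha_{n-1}j^{1-n}}
\]
where the limit exists, and $\Xi(u,x):=0$ elsewhere. Then $\Xi$ is a Borel function of $(u,x)$, and it equals $[u]\otimes\nu_u$ at $|Du|$-a.e.\ $x$.

By $(g4)$ there is a measurable function $\tilde g$ with $\tilde g(\om,x,\zeta'\otimes\nu')=g(\om,x,\zeta',\nu')/|\zeta'|$ on rank-one matrices and $\tilde g=0$ on all other matrices. The energy of $u$ equals
\[
\int_U\tilde g(\om,y+x,\Xi(u,x))\,d|Du|(x).
\]
This is the integral of a nonnegative measurable function against a kernel, so it is jointly measurable in $(\om,y,u)$.
\end{proof}

\end{document}
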